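\documentclass[12pt]{article}
\usepackage{enumerate,amsmath,amssymb,amsthm}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\m}{\mathfrak m}
\newcommand{\we}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Gr}{Gr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
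\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\title{Hodge numbers of Calabi--Yau 3-folds\\ in codimension 4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a double point formula for Calabi--Yau orbifolds in weighted
projective space in codimension~4, which identifies what the Hilbert series
misses of the Euler characteristic. In degree~20 in $\P^7$, we deduce that the
Euler characteristic is at least $-64$, with equality exactly for the
determinantal family. For canonically polarised 3-folds, we show that one Betti
table can carry arbitrarily many Euler characteristics.
\end{abstract}

\section{Introduction}

We work over $\C$. Let $S=\C[x_0,\dots,x_7]$ have positive weights
$a_0,\dots,a_7$, and set $s=\sum a_i$. By a {\em Calabi--Yau 3-fold in
codimension~4} we mean
\[
X=\Proj R\subset\P(a_0,\dots,a_7),\qquad R=S/I,
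\]
where $R$ is a Gorenstein graded domain of dimension~4 with $\omega_R\cong R$ as
graded modules, the punctured cone $U=\Spec R\setminus\{0\}$ is smooth, and only
finitely many orbits of $\C^*$ on $U$ have nontrivial stabiliser. Thus $X$ is an
orbifold with a basket $\cB$ of isolated cyclic quotient singularities. We write
$A$ for its polarisation, $P_X(t)$ for the Hilbert series of $R$, and $e(X)$ for
its topological Euler characteristic.

Brown and Georgiadis \cite{BG} found that, in each of the cases they
constructed, one Hilbert series is shared by families with different values of
$e(X)$. Fano 3-folds behave in the same way \cite{TJ}. By contrast, a smooth
arithmetically Gorenstein Calabi--Yau 3-fold of degree $d$ spanning $\P^6$
satisfies the double point formula $e=-d^2+49d-588$. We ask what replaces this
formula in codimension~4, and whether it can be used to classify varieties whose
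equations are not given in any format.

The test case is $\P^7$, where the degree lies between 14 and 20. Coughlan,
Go{\l}\c{e}biowski and G.~and M.~Kapustka \cite{CGKK} list eleven families, and
ask whether there are others. In degree~20 there is no quadric through $X$ from
which to start a classification. We prove the following result in that case.

\begin{thm}\label{th!20}
Let $X\subset\P^7$ be a smooth arithmetically Gorenstein Calabi--Yau 3-fold of
degree~20. Then $e(X)\ge-64$, and the following are equivalent:
\begin{enumerate}[(a)]
\item $e(X)<-60$;
\item some quartic hypersurface is singular along $X$;
\item $I$ is generated by the $3\times3$ minors of a $4\times4$ matrix of linear
forms;
\item $h^{1,1}(X)=2$ and $h^{2,1}(X)=34$.
\end{enumerate}
If these conditions fail, the 16 cubics that define $X$ satisfy at least
$32+e(X)/2\ge2$ independent quadratic relations with constant coefficients.
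\end{thm}

\noindent
So the Gulliksen--Neg{\aa}rd family (c) is determined by its Euler
characteristic, and $e=-62$ does not occur. The proof rests on a formula that
holds for all weights and all Hilbert series.

\subsection{A double point formula in codimension 4}

Four graded modules enter. We denote the dimensions of their pieces by
\begin{align*}
\delta_k&=\dim\ker(\Sym^2I\to I^2)_k, & t_k&=\dim(I^{(2)}/I^2)_k,\\
\theta_k&=\dim(\text{torsion of }\Omega^1_R)_k, & \nu_k&=\dim\Hom_S(I,R)_{k-s}.
\end{align*}
These count, in order, the quadratic relations among the equations that do not
follow from syzygies, the forms singular along $X$ modulo $I^2$, the 1-forms
that vanish on $U$ modulo those coming from $I$ and $dI$, and the first order
embedded deformations of the cone.

\begin{thm}\label{th!main}
Let $X$ be a Calabi--Yau 3-fold in codimension~4, and set
$w_k=\delta_k-t_k-\nu_k$. Then
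\[
h^{1,1}(X)=1+\delta_s
\quad\text{and}\quad
\tfrac12e(X)=\gamma_k+\theta_k+w_k+w_{s-k}\quad\text{for every }k\in\Z.
\]
Here $\gamma_k$, given in \eqref{e!gamma}, depends only on the weights, the
Hilbert series and the basket.
\end{thm}

When $s=2k$ is even, this computes $e(X)$ in a single degree:
\[
e(X)=2\gamma_k+2\theta_k+4(\delta_k-t_k-\nu_k).
\]
If two families share their weights, Hilbert series and basket, and their Euler
characteristics differ by~2, then on one of them $\theta_k$ is odd. This applies
to \cite[Theorem~1.1]{BG}; see Example~\ref{eg!BG}. For $X\subset\P^7$ of degree
$d$ the formula reads
\begin{equation}\label{e!P7}
e(X)=-d^2+53d-720+2\theta_4+4(\delta_4-t_4-\nu_4).
\end{equation}

\subsection{Hilbert schemes with many smooth components}

The constructions of \cite{BG} give two or three families for each Hilbert
series. Once the canonical class is allowed to grow, codimension~4 imposes no
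bound on this number, even with nine equations.

\begin{thm}\label{th!many}
For each $a\ge1$, the smooth 3-folds $X\subset\P^7$ whose coordinate ring has
resolution
\[
S\leftarrow S(-4a)^9\leftarrow S(-6a)^{16}\leftarrow S(-8a)^9\leftarrow
S(-12a)\leftarrow0
\]
realise at least $1+a(a+1)/2$ different Euler characteristics.
\end{thm}

\subsection{Review of earlier work}

Reid \cite{Reid} describes the general shape of Gorenstein resolutions in
codimension~4. Examples in $\P^7$ and their Hodge numbers are in
\cite{Ber,CGKK}, and their Betti tables are studied in \cite{KKRSSY}. Kanazawa
\cite{Kan} restricts the Chern numbers of embedded Calabi--Yau 3-folds, in
particular of those defined by quadrics. Di~Natale, Fatighenti and Fiorenza
\cite{DFF} express Hodge numbers in any codimension through the deformation
modules $T^1$ and $T^2$ of the cone. The first formula of Theorem~\ref{th!main}
is their description of $h^{1,1}$ combined with a duality special to
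codimension~4.

That duality comes from splitting the tensor square of a free resolution into
its symmetric and alternating parts. This device goes back at least to Buchsbaum
and Eisenbud \cite{BE}. The closest work in codimension~4 is that of Vasconcelos
and Villarreal \cite{VV,Vas} on Koszul homology and conormal modules.
Proposition~\ref{prop!square} belongs to their circle of ideas, and parts of it
may be known; we give a full proof, and claim novelty for the three theorems
above. Theorem~\ref{th!many} uses the identification, due to Lekili and
Polishchuk \cite{LP}, of a moduli space of pointed genus one curves with
$\Gr(2,5)$.

We prove Theorem~\ref{th!main} in \S\ref{s!formula}, Theorem~\ref{th!20} in
\S\ref{s!20} and Theorem~\ref{th!many} in \S\ref{s!many}. No step uses computer
algebra.

\section{The proof of Theorem~\ref{th!main}}\label{s!formula}

Let $N$ be the normal bundle of $U\subset\A^8$. We regard $\C^*$-equivariant
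bundles $\cG$ on $U$ as orbifold bundles on $X$, so that
$H^q(\cG(k))=H^q(U,\cG)_k$. Serre duality gives
$h^q(\cG(k))=h^{3-q}(\cG^*(-k))$. We write $\m\subset S$ for the irrelevant
ideal and ${}^\vee$ for the graded vector space dual.

\subsection{The square of the resolution}

\begin{prop}\label{prop!square}
\begin{enumerate}[(a)]
\item $\we^2I$ is a maximal Cohen--Macaulay $R$-module. Its restriction to $U$
is $\we^2N^*$.
\item For every $k$, we have $h^1(N^*(k))=t_{s-k}$ and
$h^2(N^*(k))=\delta_{s-k}$.
\item Write $P_X(t)=\kappa(t)/\prod(1-t^{a_i})$, and define $\lambda_k$ by
\[
\sum_k\lambda_kt^k=\frac{\kappa(t^2)-\kappa(t)^2}{2\prod(1-t^{a_i})}.
\]
Then $\dim(I/I^2)_k=\lambda_k+\delta_k-\nu_k$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $F$ be the minimal free resolution of $R$ over $S$, so that
$F^*\cong F(s)[-4]$. The involution $u\otimes v\mapsto(-1)^{|u||v|}v\otimes u$
splits $F\otimes F$ into eigencomplexes $L^+\oplus L^-$. The homology of
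$F\otimes F$ is $\Tor^S_\bullet(R,R)$, and we first determine how it splits.

The involution acts by $+1$ on $\Tor_0=R$. It acts by $-1$ on $\Tor_1=I/I^2$,
which is generated by the cycles $u\otimes1-1\otimes u$ with $u\in F_1$. The
projection $F\otimes F\to(F/F_0)^{\otimes2}$ identifies $\Tor_2$ with
$\ker(I\otimes I\to I^2)$, and the involution with minus the exchange of
factors. Hence $\Tor_2$ has invariant part $M=\we^2I$ and anti-invariant part
$\Delta=\ker(\Sym^2I\to I^2)$. In particular $M$ is an $R$-module, so
$M=\we^2(I/I^2)$. The module $\Delta$ has finite length, because $I$ is locally
generated by a regular sequence along $U$.

Self-duality of $F$ gives $\Tor_4=R(-s)$ and
\[
\Tor_3=\Ext^1_S(R,R)(-s)=\Hom_S(I,R)(-s)=:Q.
\]
Both are torsion-free over $R$. At the generic point of $U$, the Tor algebra is
the exterior algebra on $\Tor_1$, so the signs on $\Tor_3$ and $\Tor_4$ are $-1$
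and $+1$. The homology is therefore
\begin{equation}\label{e!homology}
\begin{array}{c|ccccc}
&H_0&H_1&H_2&H_3&H_4\\ \hline
L^+&R&0&M&0&R(-s)\\
L^-&0&I/I^2&\Delta&Q&0
\end{array}
\end{equation}
The alternating sum of the Hilbert series of the terms of $L^-$ is
$-\sum\lambda_kt^k$, which proves (c).

Since the shift in $F^*\cong F(s)[-4]$ is even, each of $L=L^\pm$ satisfies
$L^*\cong L(2s)[-8]$. Local duality over $S$ then gives
\begin{equation}\label{e!duality}
H^j_\m(L)^\vee\cong H_j(L)(s).
\end{equation}
We compare this with the spectral sequence
$H^p_\m(H_q(L))\Rightarrow H^{p-q}_\m(L)$, whose differential $d_r$, for
$r\ge2$, sends $(p,q)$ to $(p+r,q+r-1)$. Only $0\le p\le4$ occurs.

For $L^+$, the ring $R$ is Cohen--Macaulay, so the only possible differential is
$H^1_\m(M)\to H^4_\m(R)(-s)$. By \eqref{e!duality} the limit vanishes in odd and
in negative degrees. Hence $H^0_\m(M)=H^3_\m(M)=0$, and there is an exact
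sequence
\[
0\to H^1_\m(M)\to H^4_\m(R)(-s)\to H^0_\m(L^+)\to H^2_\m(M)\to0.
\]
The dual of the middle map is a homomorphism $R(s)\to R(s)$ of degree~0, that
is, a scalar. Its cokernel $H^1_\m(M)^\vee$ has finite length, since $M$ is
locally free on $U$. So the scalar is nonzero, and $H^1_\m(M)=H^2_\m(M)=0$. This
proves (a).

For $L^-$, the limit vanishes in degrees $\le0$. The module $Q$ has depth at
least~2 and $\Delta$ has finite length, so the only possible differentials are
\[
\Delta\to H^2_\m(Q),\qquad H^0_\m(I/I^2)\to H^3_\m(Q),\qquad
H^1_\m(I/I^2)\to H^4_\m(Q).
\]
The sources and targets of the first two lie in total degrees $\le0$, so these
two maps are isomorphisms. Now $H^0_\m(I/I^2)=I^{(2)}/I^2$, and
$H^{p+1}_\m(Q)=H^p(U,N)(-s)$ for $p\ge1$. Thus
\begin{equation}\label{e!normal}
\delta_k=h^1(N(k-s)),\qquad t_k=h^2(N(k-s)),
\end{equation}
and (b) follows by Serre duality.
\end{proof}

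\subsection{Hodge numbers and Riemann--Roch}

The conormal and Euler sequences are
\begin{equation}\label{e!sequences}
0\to N^*\to\textstyle\bigoplus\cO(-a_i)\to\Omega^1_U\to0,\qquad
0\to\Omega^1_X\to\Omega^1_U\to\cO\to0.
\end{equation}
Here $\Omega^1_X$ is the orbifold cotangent bundle, whose cohomology computes
the Hodge numbers $h^{1,q}(X)$ \cite{Ste}. The groups $H^1(\cO(k))$ and
$H^2(\cO(k))$ vanish for all $k$, and the connecting map
$H^0(\cO)\to H^1(\Omega^1_X)$ has image spanned by the class of $A$. Therefore
\[
h^{1,1}(X)-1=\dim H^1(U,\Omega^1_U)_0=h^2(N^*)=\delta_s.
\]
Also $\chi(\Omega^1_X)=h^{2,1}-h^{1,1}=-e(X)/2$.

Set $\chi(k)=\chi(\cO(k))=\dim R_k-\dim R_{-k}$. We use Kawasaki's Riemann--Roch
theorem \cite{Kaw}. For $\cO(k)$ it says that $\chi(k)$ differs from
$k^3A^3/6+kAc_2/12$ by a periodic function, so the Hilbert series determines the
orbifold Chern numbers $A^3$ and $Ac_2$. For $\Omega^1_X(k)$ it gives
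\[
\chi(\Omega^1_X(k))-\chi(\Omega^1_X)=\tfrac12k^3A^3-\tfrac34kAc_2+\sigma_k,
\]
where
\[
\sigma_k=\sum_{\frac1r(b_1,b_2,b_3)\in\cB}\ \frac1r
\sum_{\zeta^r=1,\ \zeta\ne1}
\frac{(\zeta^{-k}-1)(\zeta^{b_1}+\zeta^{b_2}+\zeta^{b_3})}
{(1-\zeta^{b_1})(1-\zeta^{b_2})(1-\zeta^{b_3})}
\]
and the $b_i$ are the degrees modulo $r$ of local orbifold coordinates. Define
\begin{equation}\label{e!gamma}
\beta_k=\sum_i\chi(k-a_i)-\chi(k)-\tfrac12k^3A^3+\tfrac34kAc_2-\sigma_k,
\qquad \gamma_k=\lambda_k-\beta_k.
\end{equation}
Then \eqref{e!sequences} gives
\begin{equation}\label{e!chi}
\chi(N^*(k))=\beta_k+\tfrac12e(X).
\end{equation}

The map $I/I^2\to H^0(U,N^*)$ has kernel $I^{(2)}/I^2$. By the conormal
sequence, its cokernel is the kernel of $\Omega^1_R\to H^0(U,\Omega^1_U)$, which
is the torsion of $\Omega^1_R$. So Proposition~\ref{prop!square}(c) gives
\[
h^0(N^*(k))=\lambda_k+w_k+\theta_k.
\]
By Proposition~\ref{prop!square}(b) and Serre duality, the remaining terms of
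$\chi(N^*(k))$ add up to $-t_{s-k}+\delta_{s-k}-\nu_{s-k}=w_{s-k}$. Comparing
with \eqref{e!chi} completes the proof of Theorem~\ref{th!main}.

\begin{eg}\label{eg!P7}
Let $X\subset\P^7$ be nondegenerate of degree $d$. Then
$\chi(k)=d(k^3-k)/6+8k$ and $Ac_2=96-2d$, so $\dim I_2=20-d$ and
$\dim I_4=298-10d$. We get
\[
\lambda_4=298-10d-\tfrac12(20-d)(21-d),\qquad\beta_4=448-16d,
\]
and this gives \eqref{e!P7}.
\end{eg}

\begin{eg}\label{eg!BG}
For the 3-folds $X\subset\P(1^6,3^2)$ of \cite[Theorem~1.1]{BG} we have $s=12$,
$A^3=29/3$, $Ac_2=50$, $\lambda_6=201$ and $\beta_6=252$. Hence
\[
e(X)=-102+2\theta_6+4w_6.
\]
The family built there from two meeting planes has $e=-102$, and the one built
from two disjoint planes has $e=-100$. So the cone over every quasismooth member
of the second family carries a nonzero torsion 1-form of degree~6.
\end{eg}

\section{Calabi--Yau 3-folds of degree 20}\label{s!20}

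Let $X\subset\P^7$ be as in Theorem~\ref{th!20}. It spans $\P^7$, since
otherwise Riemann--Roch would give $h^0(2A)=20+2h^0(A)>\dim\Sym^2H^0(A)$. Thus
\[
P_X(t)=(1+4t+10t^2+4t^3+t^4)/(1-t)^4.
\]
The ideal contains no quadric, so by Gorenstein symmetry the resolution is
\[
S\leftarrow S(-3)^{16}\leftarrow S(-4)^{30}\leftarrow S(-5)^{16}\leftarrow
S(-8)\leftarrow0.
\]
In particular $\delta_4=\nu_4=0$, and $t_4$ is the dimension of the space of
quartic forms singular along $X$. Formula \eqref{e!P7} becomes
\begin{equation}\label{e!e20}
e(X)=-60+2\theta_4-4t_4.
\end{equation}
We show that any such quartic has transverse nodes along $X$, and then that it
is a determinant. Throughout, $\Gamma=X\cap\P^4$ is a general linear section. It
consists of 20 points and has Hilbert function $1,5,15,19,20$.

\subsection{The conormal bundle}

The first lemma is a variant of Castelnuovo's argument.

\begin{lem}\label{lem!torsion}
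$\Pic X$ is torsion-free.
\end{lem}

\begin{proof}
Suppose that $L$ is a nontrivial torsion line bundle. Denote by $B$, $B'$ and
$W$ the images of $H^0(L(1))$, $H^0(L^{-1}(1))$ and $H^0(L(2))$ under
restriction to $\Gamma$. We use the uniform position principle
\cite[III.1]{ACGH}: if a given linear system on $X$ restricts to a space of
dimension $m$ on $\Gamma$, then any $m$ points of $\Gamma$ impose independent
conditions on it.

Riemann--Roch and Kodaira vanishing give $h^0(L^{\pm1}(1))=8$. By the Lefschetz
theorem for $\pi_1$, the bundles $L^{\pm1}$ stay nontrivial on general surface
and curve sections of $X$, and so have no sections there. Hence
$\dim B=\dim B'=8$. The cubics restrict to a hyperplane in
$H^0(\cO_\Gamma(3))$, whose equation involves all 20 points. This equation
defines a perfect pairing between $L(2)|_\Gamma$ and $L^{-1}(1)|_\Gamma$, under
which $W$ and $B'$ are orthogonal. So $8\le\dim W\le12$.

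Fix six points of $\Gamma$, and let $\Gamma'$ be the other 14. The elements of
$B$ vanishing at the six points have a basis $b,b'$ with $b$ nowhere zero on
$\Gamma'$. By uniform position, $\phi=b'/b$ takes 14 distinct values on
$\Gamma'$. Let $V$ be the 5-dimensional space of linear forms restricted to
$\Gamma'$. The products of $b$ and $b'$ with linear forms are elements of $W$
that vanish at the six points, so
\[
\dim(V+\phi V)\le6.
\]
Requiring in turn that $\phi v,\dots,\phi^4v$ lie in $V$ therefore imposes at
most four linear conditions on $v\in V$. Choose a nonzero solution. It vanishes
at no more than four points, so $v,\phi v,\dots,\phi^4v$ is a basis of $V$. Then
quadrics restrict to a space of dimension at most~9 on $\Gamma'$. But $\Gamma$
imposes 15 conditions on quadrics, so $\Gamma'$ imposes 14, a contradiction.
\end{proof}

Set $E=N^*(2)$ and $\cM=\we^2E$. Since $\det N=\cO(8)$, we have $\det E=\cO$,
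$\we^3E=E^*$ and $\cM\cong\we^2E^*$. The bundle $E(1)$ is generated by the
cubics of $I$, and $E^*(1)=N(-1)$ is a quotient of $\cO^8$.

\begin{lem}\label{lem!sub}
Let $L$ be a line bundle with $H^0(L^2)\ne0$. Then $\Hom(L,\we^rE)=0$ for
$r=1,2,3$.
\end{lem}

\begin{proof}
Choose a finite linear projection $\pi\colon X\to\P^3$. By
Proposition~\ref{prop!square}(a), the module $\we^2I$ is free of rank
$6\cdot20=120$ over the coordinate ring of $\P^3$. Its lowest piece is
$\we^2(I_3)$, in degree~6, and this also has dimension $\binom{16}2=120$. Hence
\[
\pi_*\cM(2)\cong\cO_{\P^3}^{120};
\]
that is, $\cM(2)$ is an Ulrich bundle. In particular $H^0(\cM(1))=0$. For any
subsheaf $\cG\subset\cM$, Riemann--Roch gives $\deg\pi_*\cG(2)=c_1(\cG)A^2$, and
so $c_1(\cG)A^2\le0$.

Suppose that $L\subset\we^rE$. We may replace $L$ by its saturation. If $r=2$,
then $LA^2\le0$. If $r=1$, then $L\otimes(E/L)$ is a subsheaf of $\cM$ with
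first Chern class $2L$, so again $LA^2\le0$. The case $r=3$ is the same, with
$E^*$ in place of $E$. As $L^2$ has a section, it is trivial, and
Lemma~\ref{lem!torsion} gives $L=\cO$.

So one of $\cM$, $E$, $E^*$ has a nonzero section. Multiply it by a linear form,
or wedge it with a general section of $E(1)$ or $E^*(1)$, respectively. The
result is a nonzero section of $\cM(1)$, which is impossible.
\end{proof}

\begin{prop}\label{prop!hessian}
Let $f$ be a nonzero quartic form singular along $X$. Then its Hessian
$q\colon E^*\to E$ is an isomorphism. Moreover $f$ is unique up to scale,
$h^{1,1}(X)=2$ and $e(X)=-64$.
\end{prop}

\begin{proof}
The Hessian is a section of $\Sym^2N^*(4)=\Sym^2E$. It is nonzero, for otherwise
the second derivatives of $f$ would be quadrics in $I$. Let $r$ be its generic
rank. Then $\we^rq$ is a symmetric tensor of rank one in $\Sym^2(\we^rE)$. It is
therefore a section of $L^2$, for a saturated invertible subsheaf
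$L\subset\we^rE$. Lemma~\ref{lem!sub} forces $r=4$. So $\det q$ is a nonzero
constant, and $q$ is an isomorphism. A pencil of such quartics would contain a
member with $\det q=0$, so $t_4=1$.

Since $N\cong N^*(4)$, equation \eqref{e!normal} and
Proposition~\ref{prop!square}(b) give
\[
h^{1,1}(X)-1=\delta_8=h^1(N)=h^1(N^*(4))=t_4=1.
\]
For any $X$ of degree~20, equation \eqref{e!chi} with $k=2$ reads
\begin{equation}\label{e!chiE}
\chi(E)=32+\tfrac12e(X).
\end{equation}
Here $E\cong E^*$, so $\chi(E)=0$ by Serre duality, and $e(X)=-64$.
\end{proof}

\subsection{Construction of the matrix}

Let $Y=(f=0)\subset\P^7$, with $f$ as in Proposition~\ref{prop!hessian}. By the
Morse lemma with parameters, near any point of $X$ the hypersurface $Y$ is
analytically the product of a 3-dimensional ball with the node
\begin{equation}\label{e!node}
\det\begin{pmatrix}u_1&u_2\\u_3&u_4\end{pmatrix}=0.
\end{equation}
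Thus $\Sing Y=X\sqcup Z$ for a closed set $Z$. Since $Z$ is disjoint from a
3-fold in $\P^7$, it has dimension at most~3.

\begin{lem}\label{lem!sheaf}
There is a coherent sheaf $\cF$ on $Y$ that is invertible away from $X$ and,
locally analytically along $X$, is the cokernel of a matrix as in
\eqref{e!node}.
\end{lem}

\begin{proof}
We use the analytic topology. The link of the node is $S^2\times S^3$. So the
local cohomology sheaves $\cH^i_X(\Z_Y)$ vanish for $i<3$, and $\cH^3_X(\Z_Y)$
is a local system of rank one. Its two local generators are the Chern classes of
the cokernels of the matrix \eqref{e!node} and of its transpose. They correspond
to the two rulings of the quadric $q$, that is, to the two square roots of
$\det q$. Since $\det E=\cO$ and $\det q$ is constant, the local system is
trivial, and $H^3_X(Y,\Z)=\Z$. The Lefschetz hyperplane theorem gives
$H^3(Y,\Z)=0$. Hence there is a class $\xi\in H^2(Y\setminus X,\Z)$ that
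restricts to a generator on every link.

Since $Y$ is Cohen--Macaulay and $X$ has codimension~3 in it, we have
$\cH^i_X(\cO_Y)=0$ for $i<3$ \cite{Sch}. Together with $H^2(Y,\cO_Y)=0$, this
gives an injection
\[
H^2(Y\setminus X,\cO)\hookrightarrow H^0(X,\cH^3_X(\cO_Y)).
\]
Near each point of $X$, the class $\xi$ is the Chern class of a line bundle, so
its image in the right-hand group is zero. By the exponential sequence, $\xi$ is
the Chern class of a line bundle on $Y\setminus X$.

For a small Stein neighbourhood $V$ of a point of $X$ we have
$H^1(V\setminus X,\cO)=0$. So on $V\setminus X$ this line bundle is determined
by its Chern class, and is one of the two cokernels. Those are Cohen--Macaulay
on $V$, so the direct image of the line bundle on $Y$ is coherent and has the
required local form. It is algebraic by GAGA.
\end{proof}

Let $W=Y\cap\P^4$ and $\Sigma=Y\cap\P^3$ be general nested linear sections. Then
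$\Sigma$ is a smooth quartic surface, with hyperplane class $H$. The quartic
3-fold $W$ has isolated singularities, namely the 20 nodes $\Gamma$ and the
finite set $Z\cap\P^4$.

\begin{lem}\label{lem!ulrich}
After twisting $\cF$, the line bundle $B=\cF|_\Sigma$ satisfies
$H^i(B-H)=H^i(B-2H)=0$ for all $i$.
\end{lem}

\begin{proof}
Let $D\subset W$ be the zero divisor of a general section of $\cF|_W(m)$, for
$m\gg0$. It avoids $Z$, and is smooth away from $\Gamma$ by Bertini's theorem.
At a point of $\Gamma$, the section is one of two minimal generators, so we may
take $D=(u_3=u_4=0)$ in \eqref{e!node}. Thus $D$ is a smooth surface in $\P^4$,
and the section of $N^*_{D/\P^4}(4)$ defined by $f$ has 20 simple zeros and no
others. Let $d=\deg D$ and $C=D\cap\Sigma$. By the self-intersection formula and
adjunction,
\[
20=c_2(N^*_{D/\P^4}(4))=d^2-4(5d+HK_D)+16d=d^2-4C^2.
\]
The last expression is unchanged on adding a multiple of $H$ to $C$, so
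$(BH)^2-4B^2=20$. As $B^2$ is even, $BH\equiv2\bmod4$. We twist so that $BH=6$,
and then $B^2=4$.

Both $B-H$ and $2H-B$ have degree~2 and square $-4$, and so have $\chi=0$. By
Serre duality it is enough to show that neither is effective. Suppose that one
of them is. A reduced conic has square $-2$ and a double line has square $-8$,
so the divisor is a sum $\ell_1+\ell_2$ of two disjoint lines.

As $\Sigma$ is general, each $\ell_i$ belongs to an irreducible family of lines
on $W$ of dimension at least~2. Such a family cannot cover $W$. Indeed, if its
general member avoided $\Sing W$, it would be a free curve, which is impossible
since $-K_W\ell_i=1$. So all its members would pass through one singular point,
and $W$ would be a cone with at least 20 isolated singular points, which is
absurd. Therefore the family sweeps out a surface, and this surface must be a
plane $\Pi_i\subset W$.

By Ravindra--Srinivas \cite[Theorem~1]{RS}, the divisor class group of a normal
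projective 3-fold injects into that of a general hyperplane section. So, up to
sign and a multiple of the hyperplane class, $\Pi_1+\Pi_2$ is the class of
$\cF|_W$. It is therefore not Cartier at any point of $\Gamma$, and
$\Gamma\subset\Pi_1\cup\Pi_2$. But $\Gamma$ lies on no quadric, a contradiction.
\end{proof}

\begin{prop}\label{prop!det}
If a quartic is singular along $X$, then $I$ is generated by the $3\times3$
minors of a $4\times4$ matrix of linear forms.
\end{prop}

\begin{proof}
Lemma~\ref{lem!ulrich} says that $B$ is an Ulrich line bundle. Equivalently
\cite[Proposition~2.1]{ES}, the module $\bigoplus_kH^0(B+kH)$ is Cohen--Macaulay
with Hilbert series $4/(1-t)^3$.

Let $\cF_j$, for $2\le j\le6$, be the restrictions of $\cF$ to a general flag of
linear sections of $Y$ of dimension $j$. These are Cohen--Macaulay sheaves.
Suppose that $j\ge3$ and that no twist of $\cF_{j-1}$ has intermediate
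cohomology. Then
\[
H^i(\cF_j(k-1))\to H^i(\cF_j(k))
\]
is surjective for $1\le i\le j-2$ and injective for $i=j-1$. These groups vanish
for $|k|\gg0$, and so for all $k$. By induction, $\bigoplus_kH^0(\cF(k))$ is a
Cohen--Macaulay $S$-module with Hilbert series $4/(1-t)^7$. It therefore has a
resolution $0\to S(-1)^4\to S^4$.

The resulting matrix has corank at least~2 exactly along $X$, so its $3\times3$
minors lie in $I$ and generate an ideal of codimension~4. In that case the
Gulliksen--Neg{\aa}rd complex \cite{GN} is a minimal resolution of this ideal.
In particular the 16 minors are linearly independent. They span $I_3$, and so
generate $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th!20}]
Equation \eqref{e!e20} shows that (a) implies (b).
Proposition~\ref{prop!hessian} shows that (b) implies (d), which implies (a). It
follows that $e(X)\ge-64$ in all cases.

Proposition~\ref{prop!det} shows that (b) implies (c). Conversely, in case (c)
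the determinant is singular along $X$. It is nonzero: otherwise the adjugate
matrix would be the product of a column and a row of forms, and its entries
could not be 16 independent irreducible cubics.

Finally, $h^0(E)=0$ by Lemma~\ref{lem!sub}. So \eqref{e!chiE} gives
\[
\dim\ker\bigl(\Sym^2(I_3)\to S_6\bigr)=\delta_6=h^2(E)\ge\chi(E)=32+\tfrac12e(X),
\]
and this is at least~2 when (a) fails.
\end{proof}

\section{Canonical 3-folds in codimension 4}\label{s!many}

We prove Theorem~\ref{th!many} by pulling back a universal family of curves of
genus one. The Euler characteristic records the second Chern class of a bundle
on $\P^2$, while the resolution records only the first.

\subsection{Curves of genus one with six points}

We use the following results of Lekili--Polishchuk
\cite[Theorem~A and \S1]{LP}; compare Stevens \cite{Stev}. Consider reduced
connected projective curves of arithmetic genus one, with six distinct smooth
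points $p_i$, such that $h^0(\cO(p_i))=1$ for each $i$ and $\sum p_i$ is ample.
Their moduli stack is $[\widehat G/\C^*]$, where $\widehat G\subset\A^{10}$ is
the Pl\"ucker cone over $G=\Gr(2,5)$. The complement of the marked points in the
universal curve is a flat family
\[
\bigl(Q_1(z,u)=\dots=Q_9(z,u)=0\bigr)\subset\widehat G\times\A^5,
\]
where the $Q_j$ are quadratic forms. Its fibre over the vertex is the cone over
six general points of $\P^4$, whose resolution has ranks $1,9,16,9,1$ in degrees
$0,2,3,4,6$. The universal curve $\pi\colon\cC\to G$ is embedded by $\sum p_i$
in a $\P^5$-bundle $\mathbf P\to G$, with equations $Q_j(Tz,u)=0$ in fibre
coordinates $(T:u)$.

Let $G^\circ=G\setminus\pi(\Sing\cC)$. A morphism $\varphi\colon\P^2\to G$ is
given by a rank~2 bundle $\cV$ with five generating sections. Write
$k=c_1(\cV)$ and $Y_\varphi=\varphi^*\cC\subset\varphi^*\mathbf P$.

\begin{lem}\label{lem!c3}
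The complement of $G^\circ$ has codimension at least~3 in $G$. There are an
integer $\alpha$ and a sign $\epsilon$ such that, for every
$\varphi\colon\P^2\to G^\circ$, the normal bundle of $Y_\varphi$ satisfies
\[
c_3(N_{Y_\varphi})=\alpha k^2+2\epsilon\,c_2(\cV).
\]
\end{lem}

\begin{proof}
Over $G^\circ$, the embedding $\cC\subset\mathbf P$ is regular and $\pi$ is
flat. So the codimension~2 class $\pi_*c_3(N_{\cC/\mathbf P})$ commutes with
base change. It is the restriction of a cycle class on $G$, and hence
$c_3(N_{Y_\varphi})=\alpha k^2+\alpha'c_2(\cV)$ for fixed integers
$\alpha,\alpha'$.

Let $V\subset\P^7$ be one of the two smooth del Pezzo 3-folds of degree~6: a
hyperplane section of $\P^2\times\P^2$, with $e=6$, or
$\P^1\times\P^1\times\P^1$, with $e=8$. Blowing up the six base points of a
general net of hyperplanes gives a flat family $\widetilde V\to\P^2$ with six
disjoint sections. Its fibres are reduced connected curves with trivial
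dualising sheaf, on which $\sum p_i$ is a hyperplane section, so they satisfy
the conditions above. None of them is the curve at the vertex, which has
embedding dimension~5. Since $-K_V=\cO_V(2)$, the relative dualising sheaf is
the pullback of $\cO_{\P^2}(1)$. Thus $\widetilde V=Y_\varphi$, where $\varphi$
embeds $\P^2$ as a plane in $G$. This plane lies in $G^\circ$, because its
preimage is smooth and is locally cut out in $\cC$ by a regular sequence.

The normal bundle of $Y_\varphi$ is the pullback of $N_{V/\P^7}$. The two
3-folds $V$ have the same Hilbert polynomial and Euler characteristics differing
by~2, so their values of $c_3(N)$ differ by~2. A plane in $G$ has $c_2(\cV)=0$
or~1. Hence $\alpha'=\pm2$, and our two planes represent the two Schubert
classes of dimension~2. Every subvariety of $G$ of codimension at most~2 meets
one of them, which proves the first claim.
\end{proof}

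\subsection{Construction of the 3-folds}

Let $\cV$ be a globally generated rank~2 bundle on $\P^2$ with $c_1=k>0$. Five
general sections generate it, and give $\varphi\colon\P^2\to G$. Replace
$\varphi$ by a general translate under $\mathrm{GL}_5$. By Lemma~\ref{lem!c3}
and Kleiman's transversality theorem \cite{Kle}, the image lies in $G^\circ$ and
$Y_\varphi$ is smooth.

Lift $\varphi$ to a map $\hat\varphi\colon\A^3\to\widehat G$ given by forms of
degree $k$, and set
\[
\widehat Y=\bigl(Q_j(\hat\varphi(x),u)=0\bigr)\subset\A^3\times\A^5.
\]
This is smooth where $x\ne0$, because $Y_\varphi$ is. It is smooth where $x=0$
and $u\ne0$, because it is flat over $\A^3$ and the central fibre is smooth
there.

Take coordinates $(x,y)$ on $\P^7$, with three variables $x$ and five variables
$y$. Let $g=(g_1,\dots,g_5)$ be general forms of degree $k$, and define
\[
X=\bigl(Q_j(\hat\varphi(x),g(x,y))=0\bigr)\subset\P^7.
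\]
The map $(x,y)\mapsto(x,g)$ is finite and flat. So the coordinate ring of $X$
has a resolution with ranks $1,9,16,9,1$ in degrees $0,2k,3k,4k,6k$. When the
coefficients of $g$ are also allowed to vary, this map is a submersion wherever
$(x,y)\ne0$. Generic smoothness then shows that $X$ is smooth.

Let $\widetilde\P$ be the blowup of $\P^7$ along $(x=0)$. It is a $\P^5$-bundle
over $\P^2$, and we write its points as $([x];\tau:y)$, lying over
$(\tau x:y)$. The morphism
\[
\widetilde\P\to\varphi^*\mathbf P,\qquad
([x];\tau:y)\mapsto([x];\tau^k:g(\tau x,y))
\]
is finite and flat of degree $k^5$. The preimage $\widetilde X$ of $Y_\varphi$
is the total transform of $X$. It is a local complete intersection of
codimension~4, and its normal bundle is the pullback both of $N_{Y_\varphi}$ and
of $N_X$. As $X\cap(x=0)$ is finite, $\widetilde X\to X$ is birational.
Therefore $c_3(N_X)=k^5c_3(N_{Y_\varphi})$.

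We have $c(T_X)\,c(N_X)=(1+A)^8$ and $K_X=(6k-8)A$. So $e(X)+c_3(N_X)$ depends
only on the Hilbert polynomial, and Lemma~\ref{lem!c3} gives
\begin{equation}\label{e!emany}
e(X)=e_k-2\epsilon k^5c_2(\cV),
\end{equation}
where $e_k$ depends only on $k$.

Now put $k=2a$. Let $\Xi\subset\P^2$ be a set of $j$ general points, with
$0\le j\le a(a+1)/2$. The Serre construction gives a rank~2 bundle
\[
0\to\cO(a)\to\cV\to\mathcal I_\Xi(a)\to0;
\]
the Cayley--Bacharach condition concerns $|K_{\P^2}|$, and so is vacuous. The
points impose independent conditions in degree $a-1$, so $\mathcal I_\Xi$ is
$a$-regular and $\cV$ is globally generated. It has $c_1=2a$ and $c_2=a^2+j$. By
\eqref{e!emany}, different values of $j$ give different Euler characteristics.
This proves Theorem~\ref{th!many}.

\section{Final remarks}

When $k=3$, the affine variety $\widehat Y$ of \S\ref{s!many} is the cone over a
Calabi--Yau 3-fold in $\P(1^3,3^5)$ with six points $\frac13(1,1,1)$. This is
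the Hilbert series of \cite[Theorem~1.2(a)]{BG}, so Theorem~\ref{th!many} places
that case in an infinite series.

Our results stop short of a classification. Theorem~\ref{th!20} settles
degree~20 only in the range $e<-60$; we neither construct nor classify 3-folds
with $e\ge-60$. For any such $X$ the proof shows that $\Pic X$ is torsion-free,
that $\we^2N^*(6)$ is an Ulrich bundle, and that $e(X)=-60+2\theta_4$. The
remaining part of the question of \cite{CGKK} in this degree thus concerns
systems of 16 cubics that map $\P^7$ into an intersection of at least
$2+\theta_4$ independent quadrics of $\P^{15}$.

\end{document}
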